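\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newenvironment{thm}[1]{\par\smallskip{\sf #1.}\sl}{\par\smallskip}
\newenvironment{rem}[1]{\par\smallskip{\sf #1.}}{\par\smallskip}
\newcommand{\pr}{{\it Proof\/}: }
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}
\title{Koszul Property and Galois Cohomology of Arithmetic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $l$ be an odd prime number and $F$ be a field containing a primitive
$l$-th root of unity $\zeta$. Put $A(F)=K^{\mathrm M}(F)\otimes\F_l$; by the
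theorem of M.~Rost and V.~Voevodsky~\cite{V2}, this is the Galois cohomology
algebra $H^*(G_F,\F_l)$. L.~Positselski and A.~Vishik~\cite{PV} raised the
question whether $A(F)$ is {\it Koszul\/} when $G_F$ is a pro-$l$-group.
Later Positselski conjectured this for every $F$, together with a module
version: the ideal $aA(F)$ should be a Koszul module for any $a\in A_1(F)$.
He proved both statements for local and global fields~\cite{Pos2}. They are
also known when $A_1(F)$ is finite, by P.~Pstr\k{a}gowski's proof of the
Elementary Type Conjecture~\cite{Pst} combined with~\cite{MPQT,MPPT}.
In this paper we treat the global fields of dimension two.

\begin{thm}{Theorem}
Let $F\ni\zeta$ be an algebraic extension of\/ $\Q(T)$ or\/ $\F_p(T_1,T_2)$.
Suppose that one of the following conditions holds:
\begin{enumerate}
\item $l=3$;
\item $F$ has no nontrivial finite extensions of degree prime to $l$;
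\item for any $a\in A_1(F)$, every $y\in A_2(F)$ with $ay=0$ is a sum of
products $bx$, where $b,x\in A_1(F)$ and $ab=0$.
\end{enumerate}
Then the algebra $A(F)$ is Koszul, and for every nonzero $a\in A_1(F)$ the
ideals $aA(F)$ and\/ $\Ann(a)$ are Koszul modules.
\end{thm}

In particular, for every odd $l$, all pro-$l$-subgroups of the absolute Galois
groups of $\Q(T)$ and $\F_p(T_1,T_2)$, $p\ne l$, have Koszul cohomology. This
answers the question of~\cite{PV} for these fields. For $l=3$, both conjectures
hold for the function field of any curve over a global field containing $\zeta$.

Condition~(3) follows from either of (1) and (2), and it is necessary for the
assertion about ideals. We do not know whether it always holds for $l\ge5$.
We do not prove the conjectures for fields of higher dimension, and the prime
$l=2$ is not considered here.

The arguments for global fields in~\cite{PV,Pos2} construct PBW-bases. We use
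instead an induction over a family of ideals, in the spirit of the Koszul
filtrations of A.~Conca, N.~V.~Trung, and G.~Valla~\cite{CTV}. The difference is
that $\Ann(a)$ is not filtered, but presented as a quotient of the direct sum of
its principal subideals. Since $A_4(F)=0$, only the relations of degree~$3$
matter. They are described by a chain lemma, which we deduce from K.~Kato's
Hasse principle~\cite{K2}. The technique of working at the nodes of a
ramification divisor and passing auxiliary curves through chosen points is
familiar from the papers of D.~Saltman~\cite{Sal} and R.~Parimala and
V.~Suresh~\cite{PS,Sur}.

\section{A Criterion of Koszulity}

\subsection{Koszul ideals}
Let $A=k\oplus A_1\oplus A_2\oplus\dotsb$ be a skew-commutative graded algebra
over a field $k$, generated by $A_1$. For a graded $A$-module $M$ put
$$
 T^j_n(M)=\Tor^A_{n-j,\,n}(k,M),
$$
where the first index of $\Tor$ is the homological degree and the second is the
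internal one. A short exact sequence $0\to M'\to M\to M''\to0$ gives exact
sequences
$$
 T^j_n(M')\longrightarrow T^j_n(M)\longrightarrow T^j_n(M'')
 \longrightarrow T^{j+1}_n(M').
$$

\begin{rem}{Definition 1}
A graded ideal $I\subset A_+$ is called {\it linear\/} if it is generated by
$I_1$. It is called {\it Koszul\/} if $T^j_n(I)=0$ for all $j\ge2$ and all $n$,
that is, if it has a linear free resolution. The algebra $A$ is {\it Koszul\/} if
the ideal $A_+$ is.
\end{rem}

If $M$ is generated by one nonzero element of degree $d$ with the annihilator
$J$, then
\begin{equation}\label{cyc}
 T^j_n(M)=T^{j-d+1}_{n-d}(J)\qquad\text{for } j>d.
\end{equation}

\subsection{The chain condition}
For $a\in A_1$ put $N(a)=\{\,c\in A_1\mid ac=0\,\}$ and
$$
 \Pi(a)=\bigoplus\nolimits_{c\in N(a)}cA.
$$
We write $[c]z$ for an element $z\in cA$ placed in the summand with the index
$c$. Summation defines a morphism of modules $\Pi(a)\to\Ann(a)$.

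\begin{rem}{Definition 2}
An element $a\in A_1$ satisfies the {\it chain condition\/} if the kernel of
$\Pi(a)_3\to A_3$ is spanned by the elements $[c]\beta x-[c']\beta x$, where
$c,c'\in N(a)$, \ $\beta\in cA_1\cap c'A_1$, and $x\in A_1$.
\end{rem}

\begin{thm}{Proposition 1}
Suppose that $A_4=0$, that the ideals $\Ann(a)$ and $\Ann(ab)$ are linear for all
$a,b\in A_1$ with $a\ne0$ and $ab\ne0$, respectively, and that every nonzero
$a\in A_1$ satisfies the chain condition. Then the algebra $A$ is Koszul, and so
are the ideals $\Ann(a)$ and $aA$ for all nonzero $a\in A_1$.
\end{thm}

\pr We may assume $A_1\ne0$. Let $\cI$ be the family of linear ideals containing
$\Ann(a)$ for some nonzero $a\in A_1$. It includes $A_+$ and all the annihilators
in the statement. We prove by induction on $n$ that $T^j_n(I)=0$ for $j\ge2$ and
$I\in\cI$. By \eqref{cyc} and the induction hypothesis,
\begin{equation}\label{van}
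 T^j_n(M)=0\qquad\text{for } j>d
\end{equation}
whenever $M$ is generated by one element of degree $d\ge1$ whose annihilator
belongs to $\cI$. Applying this to one-dimensional modules, we see that
\eqref{van} also holds for any module concentrated in the degrees $1,\dots,d$.

First let $I=\Ann(a)$, and consider the exact sequence
$0\to\Omega\to\Pi(a)\to I\to0$. For $j\ge2$ we have $T^j_n(\Pi(a))=0$, so
$T^j_n(I)$ embeds into $T^{j+1}_n(\Omega)$. The latter group vanishes for $j\ge3$,
as $\Omega$ is concentrated in the degrees $1,2,3$. By the chain condition, there
is a morphism $R\to\Omega$ surjective in degree~$3$, where $R$ is a direct sum of
ideals $\beta A$ and each $\beta$ is a product of two elements of $A_1$. The
functor $T^3_n$ vanishes on $R$ and on the cokernel of this morphism, while
$T^4_n$ vanishes on its kernel. Hence $T^3_n(\Omega)=0$.

Any other ideal from $\cI$ is obtained from some $\Ann(a)$ by adding generators
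of degree~$1$ one at a time and passing to a direct limit. Let
$\Ann(a)\subset I'$ and $b\in A_1\setminus I'$. Then $ab\ne0$, and the annihilator
$J$ of the generator of $(I'+bA)/I'$ contains $\Ann(ab)$. The ideal $\Ann(ab)$ is
linear and contains $A_{\ge2}$, so $J$ is linear too. Thus $J\in\cI$, and
\eqref{van} applies to $(I'+bA)/I'$ with $d=1$. This completes the induction.
The assertion about $aA$ follows from \eqref{cyc}. \qed

\section{Cohomology of Degree Three}

From now on $K$ is a finite extension of $\Q(T)$ or $\F_p(T_1,T_2)$ containing
$\zeta$. Any algebraic extension $L$ of $K$ has cohomological $l$-dimension at
most~$3$, so $A_4(L)=0$. We write $A_1(L)=L^*/L^{*l}$ additively and denote an
element and its class by the same letter. For $0\ne w\in A_1(L)$ and
$L'=L(w^{1/l})$, there is an exact sequence
\begin{equation}\label{h90}
 A_n(L')\xrightarrow{\ \mathrm{cor}\ }A_n(L)\xrightarrow{\ w\ }A_{n+1}(L)
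 \xrightarrow{\ \mathrm{res}\ }A_{n+1}(L').
\end{equation}
This follows from \cite[Proposition~5.2]{V1} and~\cite{V2} by the usual transfer
argument.

\subsection{Flags and cycles}
A {\it model\/} of $K$ is a regular integral scheme $X$, projective over $\Z$,
with the function field $K$. It has dimension two. We freely use resolution of
singularities of two-dimensional schemes~\cite{Lip} and of curves on them.
A {\it curve\/} is an integral closed subscheme $C\subset X$ of dimension one; it
defines a valuation map $v_C\colon A_1(K)\to\F_l$. A curve is {\it horizontal\/}
if its function field has characteristic~$0$. A curve or a closed point is
{\it wild\/} if its function field or residue field has characteristic~$l$, and
{\it tame\/} otherwise.

A {\it flag\/} of $K$ is a valuation whose value group is $\Z^2$ with the
lexicographical order. A curve $C\subset X$ together with a nonarchimedean place
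of its function field defines a flag. We call these the {\it flags of $X$}; each
of them lies on a curve and at a closed point. Every flag of $K$ becomes a flag
of $X$ after finitely many blow-ups of closed points. We denote by $K_v$ and
$K_C$ the henselizations of $K$ at a flag $v$ and a curve $C$. For a closed point
$P$, let $\cO_P$ be the henselized local ring, $\m_P$ its maximal ideal, and
$K_P$ its field of fractions.

We need the following two theorems of Kato. The first belongs to two-dimensional
local class field theory~\cite{K1}. The second is
\cite[Theorems~0.7 and~0.8]{K2}, combined with the description of the Brauer
group of a global field.

\begin{enumerate}
\item[(A)] For any flag $v$ there is an isomorphism
$\inv_v\colon A_3(K_v)\to\F_l$, and these isomorphisms commute with
corestriction in finite extensions. For the flags on a curve $C$, the numbers
$\inv_vz$ are the local invariants of the residue of $z$ in the Brauer group of
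the function field of $C$. If $C$ is tame, this is the usual residue, which
vanishes on symbols of units.
\item[(B)] For any model $X$, the map $z\mapsto(\inv_vz)_v$ identifies $A_3(K)$
with the space of {\it cycles\/} on $X$. A cycle is a finitely supported
$\F_l$-valued function on the flags of $X$ whose sum on every curve and at every
closed point is zero.
\end{enumerate}

We call a closed point $Q$ of a curve $C$ {\it general\/} if $C$ is regular at
$Q$, the reduced fiber of $X$ over $\Z$ is regular at $Q$, and $Q$ is tame in
case $C$ is. This excludes only finitely many points of $C$. Chebotarev's theorem
will be used in the following form. Let $C$ be a tame curve and $c\in A_1(K)$.
If $c\ne0$ in $A_1(K_C)$, then $c\ne0$ in $A_1(K_Q)$ for infinitely many $Q\in C$.
If $v_C(c)=0$, then $c=0$ in $A_1(K_Q)$ for infinitely many $Q\in C$.

\begin{thm}{Lemma 1}
Let $Q_1,\dots,Q_m$ be distinct general points of curves $C_1,\dots,C_m$. Then
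there is a curve $H$ passing through all the $Q_i$ which is regular and
transversal to $C_i$ at $Q_i$.
\end{thm}

\pr In positive characteristic, Poonen's theorem \cite[Theorem~1.2]{Poo} gives a
smooth ample divisor with prescribed tangent directions at the $Q_i$. It is
connected, hence irreducible.

In characteristic zero, prescribe at each $Q_i$ a direction transversal both to
$C_i$ and to the reduced fiber. Choose sections $s_0,s_1$ of a high power of an
ample line bundle, without common zeros on the generic fiber, such that $s_0$
cuts out these directions and $s_1$ vanishes to the second order at the $Q_i$.
By Hilbert's irreducibility theorem, for some integer $r$ the divisor of
$s_0+rs_1$ has only one horizontal component $H$. The germs of this divisor at
the $Q_i$ are regular and not vertical, so they belong to $H$. \qed

\subsection{Nodes} \

\begin{rem}{Definition 3}
A {\it node\/} of $X$ is a closed point $P$ together with two curves which are
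regular and transversal at $P$ and include all the wild curves through $P$.
\end{rem}

Blowing up a node produces two nodes with the same residue field. The cycle
conditions at the points of the exceptional curve show the following. If the
invariants of $z\in A_3(K)$ at a node are concentrated on its two curves, then
after the blow-up they are concentrated in the same way at the two new nodes,
with the same values up to sign. If all the invariants of $z$ at a closed point
vanish, then they vanish at all the flags of $K$ centered at this point.

\begin{thm}{Proposition 2}
{\rm(a)} An element $z\in A_3(K)$ is divisible by $c\in A_1(K)$ iff $c\ne0$ in
$A_1(K_v)$ for every flag $v$ of $K$ with $\inv_vz\ne0$.

{\rm(b)} The invariants identify $A_3(K_P)$ with the space of finitely supported
functions with zero sum on the flags of $X$ at $P$.

{\rm(c)} For any $y\in A_2(K_P)$ there is $n$ such that $ey=0$ in $A_3(K_P)$ for
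all $e\in1+\m_P^n$.
\end{thm}

\pr (a) By \eqref{h90}, divisibility means that $z$ vanishes over $K(c^{1/l})$.
By (B), this can be tested on the invariants. By (A), restriction multiplies an
invariant by the local degree, which is $1$ or $l$.

(b) Any element of $A_3(K_P)$ comes from the function field of an \'etale
neighborhood of $P$, and this neighborhood is open in a model of its function
field. So it suffices to consider classes $z\in A_3(K)$, and (B) shows that the
support is finite and the sum is zero. Conversely, let a function with these
properties be given. Choose a general point $Q_C\ne P$ on each curve $C$ involved
and a curve $H$ as in Lemma~1. The function extends to a cycle by means of the
flags on $C$ and on $H$ at the points $Q_C$. This proves surjectivity.

Suppose now that the invariants of $z$ at $P$ vanish. After blow-ups away from
$P$, all its nonzero invariants lie on the two curves of finitely many nodes.
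Then every flag of $K$ with a nonzero invariant is centered at one of these nodes
and has the same residue field as the node. By the Chinese remainder theorem,
there is an element $\chi=1+(\zeta-1)^lu$ of $K$ which is an $l$-th power in $K_P$
and defines the unramified extension of degree $l$ at each of the nodes. (At a
wild point, the corresponding residue extension is given by $T^l-T=u$.) By (a),
$z$ is divisible by $\chi$, so it vanishes in $A_3(K_P)$. This assertion is a case
of S.~Saito's local theory~\cite{Sai}.

(c) Write $y$ as a sum of symbols. Let $\pi_1,\dots,\pi_r$, $r\ge2$, be pairwise
nonassociated primes of $\cO_P$, including those which occur in $l$ or in the
entries of these symbols. For a unit $e$, the class $ey$ can have nonzero
invariants only at the $r$ corresponding flags. Take $m$ so large that every
element of $1+\pi_i^m\cO_P$ is an $l$-th power in the henselization at $\pi_i$, for
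each $i$, and put $f_j=\prod_{i\ne j}\pi_i^m$. If $e\in1+f_j\cO_P$, then $ey$ has at
most one nonzero invariant, so $ey=0$ by (b). Such elements $e$ generate the group
$1+(f_1,\dots,f_r)$, and the ideal $(f_1,\dots,f_r)$ contains a power of
$\m_P$. \qed

\smallskip

For a node $P$, let $\e_P\in A_3(K_P)$ be the class with the invariants $1$ and
$-1$ on its two curves and no others. It is defined up to sign.

\begin{rem}{Definition 4}
A finite-dimensional subspace $W\subset A_1(K_P)$ is called {\it nondegenerate\/}
if for every linear function $\phi\colon W\to\F_l$ there is $y\in A_2(K_P)$ such
that $xy=\phi(x)\e_P$ for all $x\in W$.
\end{rem}

Note that a class from $A_1(K)$ dividing $\e_P$ is nonzero in $A_1(K_C)$ for both
curves $C$ of the node.

\begin{thm}{Lemma 2}
Let $P$ be a tame node, $u$ and $u'$ be local equations of its curves, and $\chi$
be a unit whose residue is not an $l$-th power.

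{\rm(a)} The subspace $\lan u,u',\chi\ran$ is three-dimensional and nondegenerate.
It contains the class of any function whose divisor near $P$ lies on the two
curves. Two of its elements with zero product are linearly dependent.

{\rm(b)} If $h\in\cO_P$ is congruent modulo $\m_P^2$ to the sum of the functions
$u$ and $u'$, then $\lan\chi,h\ran$ is two-dimensional and nondegenerate.
\end{thm}

\pr The group $1+\m_P$ consists of $l$-th powers, and computing the residues shows
that $\chi uu'$ is a nonzero multiple of $\e_P$. This gives (a). In (b), after
multiplying $u$ and $u'$ by elements of $1+\m_P$, the function $h$ is exactly their
sum. The Steinberg relation now reads $(u-h)(u'-h)=0$ in $A_2(K_P)$, that is,
$uu'=h(u'-u)$. Therefore the classes $h(u'-u)$ and $\chi(u'-u)$ are, up to scalars,
dual to $\chi$ and $h$. \qed

\subsection{A local-global principle} \

\begin{thm}{Proposition 3}
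Let $c,w\in A_1(K)$ and $z\in A_3(K)$, and let $S$ be the finite set of closed
points $P\in X$ such that $z\ne0$ in $A_3(K_P)$. Suppose that for every $P\in S$
the equations
$$
 cy=z,\qquad wy=0
$$
have a solution $y_P\in A_2(K_P)$, and that $w\ne0$ in $A_1(K_D)$ for every wild
curve $D$ meeting $S$. Then these equations have a solution $y\in A_2(K)$.
\end{thm}

\pr If $w=0$, apply Proposition~2(a). Otherwise put $K'=K(w^{1/l})$ and choose a
model $X'$ of $K'$ mapping to $X$. By \eqref{h90}, $y_P$ is the corestriction of
some $y'_P\in A_2(K_P\otimes_KK')$. Put $\phi(v')=\inv_{v'}(cy'_P)$ for the flags
$v'$ of $X'$ lying over a point $P\in S$, and $\phi(v')=0$ for the other flags.
By (A), for any flag $v$ of $X$ we have
\begin{equation}\label{push}
 \sum\nolimits_{v'|v}\phi(v')=\inv_vz.
\end{equation}
The function $\phi$ is finitely supported and has zero sum at every closed point.
It also has zero sum on every curve contracted in $X$, since its values there are
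the local invariants of a single Brauer class. Let $s(C')$ denote the sum of
$\phi$ on a curve $C'\subset X'$. By \eqref{push}, the numbers $s(C')$ for the curves
$C'$ mapping onto a given curve $C\subset X$ add up to zero. So they vanish if
$w\ne0$ in $A_1(K_C)$, for then there is only one such $C'$.

Let $C$ be one of the finitely many curves over which some $s(C')\ne0$. Then $C$
meets $S$ and $w=0$ in $A_1(K_C)$, so $C$ is tame. Also $c\ne0$ in $A_1(K_C)$.
Choose a general point $Q\in C\setminus S$ such that $X'$ is \'etale and completely
split over $Q$, the divisor of $c$ near $Q$ lies on $C$, and $c\ne0$ in $A_1(K_Q)$.
By Chebotarev's theorem on $X$, there is a tame point $Q'$ on a regular fiber at
which $w$ is a unit whose residue is not an $l$-th power. Lemma~1 provides a curve
$H$ through $Q$ and $Q'$, regular at both and transversal to $C$ at $Q$. Because of
the point $Q'$, only one curve of $X'$ maps onto $H$.

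The class $\e_Q$ of the node formed by $C$ and $H$ is divisible by $c$, by
Lemma~2. Each of the $l$ curves $C'$ over $C$ contains exactly one point over $Q$.
At this point, add to $\phi$ the multiple of $\e_Q$ that cancels $s(C')$. Since the
numbers $s(C')$ add up to zero, this affects neither \eqref{push} nor the sum on
the curve over $H$.

After these corrections $\phi$ is a cycle, and it defines a class $z'\in A_3(K')$.
By Proposition~2(b), $z'$ is divisible by $c$ at every closed point of $X'$, so
$z'=cy'$ by Proposition~2(a). By \eqref{push}, the corestriction of $z'$ is $z$.
The corestriction of $y'$ is the required solution. \qed

\section{The Chain Lemma}

In subsections 3.1--3.3 we fix a nonzero $a\in A_1(K)$ and put $E=K(a^{1/l})$.
By \eqref{h90}, the space $N=N(a)$ consists of the classes of norms from $E$.
By a {\it unit norm\/} at a closed point $P$ we mean the class in $A_1(K_P)$ of the
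norm of a unit of the integral closure of $\cO_P$ in $K_P\otimes_KE$.

Call a curve $C$ {\it ramified\/} if it is tame and $v_C(a)\ne0$. In this case
$A(K_C)$ is the tensor product of the Milnor algebra of the residue field with the
exterior algebra on $a$. Hence every $c\in N$ is equal in $A_1(K_C)$ to $ta$, where
$t=v_C(c)/v_C(a)$.

\subsection{Configurations of nodes}
The following statement replaces Lemma~2 at the wild nodes. It is needed only in
characteristic zero and is proved in Appendix.

\begin{thm}{Proposition 4}
Let $W\ni a$ be a finite-dimensional subspace of $A_1(K)$ and $P$ be a wild node.
By a nonempty sequence of blow-ups at nodes, one can replace $P$ with a chain of
nodes $P'$, each having one of the following two properties:
\begin{enumerate}
\item[(a)] one of the curves of $P'$ is ramified and horizontal, and the image of
$W$ in $A_1(K_{P'})$ is nondegenerate;
\item[(b)] there is a two-dimensional space $U_{P'}\subset A_1(K_{P'})$ of unit
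norms whose sum with the image of $W$ is nondegenerate.
\end{enumerate}
Every wild curve through a node of this chain contains a node of type~{\rm(b)}.
\end{thm}

Suppose we are given a finite-dimensional subspace $W\ni a$ of $A_1(K)$ and
finitely many elements of $A_3(K)$. Choose functions representing the elements of
$W$, and write the given elements of $A_3(K)$ as sums of symbols. Take a model $X$
and a divisor $Z$ with regular components and normal crossings which contains the
wild curves and the divisors of all these functions. Each of the given classes is
a multiple of $\e_P$ at every node $P$ of $Z$ and vanishes at all other closed
points.

On some components $C$ of $Z$ we will choose general points $Q_C$ lying on no other
component. A curve $H$ provided by Lemma~1 makes them into nodes. Let $P$ be a node
of $Z$ on the curves $C$ and $C'$ for which $Q_C$ and $Q_{C'}$ have been chosen.
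By (B), the triangle formed by $C$, $C'$, and $H$ defines a class
$$
 \Delta_P\in A_3(K),
$$
equal to $\e_P$ at $P$, to $\pm\e_{Q_C}$ and $\pm\e_{Q_{C'}}$ at the other two
vertices, and to zero elsewhere.

Now apply Proposition~4 to all the wild nodes of $Z$ and to the wild points $Q_C$.
Let $\cN$ be the resulting set of nodes, including the tame nodes of $Z$ and the
tame points $Q_C$. We call a node of $\cN$ {\it free\/} if it is wild of type~(b),
{\it split\/} if it is tame and $a=0$ in $A_1(K_P)$, and {\it rigid\/} otherwise.
At a rigid node $a$ is nonzero and every $c\in W\cap N$ is a multiple of $a$.
For a tame node this follows from Lemma~2(a). For a wild one, $c-ta$ vanishes along
the ramified curve, hence at the node by nondegeneracy.

For a free node $P$, the space $U_P$ is given by Proposition~4. For a tame node at
which $a\in\lan\chi\ran$, put $U_P=\lan\chi\ran$; it consists of unit norms, since
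$E$ is unramified there. For the other nodes put $U_P=0$. In all cases, the sum
$W_P$ of $U_P$ and the image of $W$ is nondegenerate. Fix a finite set
$Y_P\subset A_2(K_P)$ realizing all the linear functions on $W_P$. We say that
$c\in A_1(K)$ has the {\it value\/} $c_P\in W_P$ at a wild node $P$ if $cy=c_Py$ for
all $y\in Y_P$. At a tame node, the value of $c$ is simply its image in $A_1(K_P)$.

\begin{thm}{Lemma 3}
{\rm(a)} There is an element of $N$ with any prescribed values $n_P\in U_P$ at the
nodes $P\in\cN$. At the split nodes one may require instead that its value be the
class of a function $h$ as in Lemma~{\rm2(b)}.

{\rm(b)} Let $z\in A_3(K)$ be a multiple of $\e_P$ at every $P\in\cN$ and vanish at
the other closed points. Suppose that at every node where $z\ne0$, the classes
$c,w\in A_1(K)$ have values lying in a common nondegenerate subspace, with
$c_P\notin\lan w_P\ran$. Suppose also that $w$ has a nonzero value at every free
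node. Then $cy=z$ and $wy=0$ for some $y\in A_2(K)$.
\end{thm}

\pr (a) Write $n_P$ as the norm of a unit $e_P$. To obtain a value $h$ at a split
node, take for $e_P$ the element of $\cO_P^{\,l}$ whose first component is the sum of
$u$ and $u'$ and whose other components are $1$. Apply the Chinese remainder theorem
in the normalization of $X$ in $E$ to find $e\in E$ congruent to each $e_P$ modulo a
high power of $\m_P$. By Proposition~2(c), the norm of $e$ has the required values.

(b) Nondegeneracy gives the local solutions. Any wild curve $D$ through a node of
$\cN$ contains a free node $P$. Since $w$ divides $\e_P$, it is nonzero in
$A_1(K_D)$. So Proposition~3 applies. \qed

\subsection{Relations of degree three} \

\begin{thm}{Proposition 5}
The map $\Pi(a)_3=\bigoplus_{c\in N}cA_2(K)\longrightarrow A_3(K)$ is surjective.
Its kernel is spanned by the elements
$$
 [c]z-[tc]z\quad(t\in\F_l^*)\qquad\text{and}\qquad
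 [c]cy-[c']c'y\quad(y\in A_2(K),\ \ cy=c'y).
$$
\end{thm}

\pr Denote congruence modulo these elements by $\sim$. Let $z_0\in A_3(K)$, and let
$c_i\in N$ and $z_i\in c_iA_2(K)$ for $i=1,\dots,m$. It suffices to find $c_0\in N$
which divides $z_0,\dots,z_m$ and satisfies $[c_i]z_i\sim[c_0]z_i$ for $i\ge1$.

Apply the construction of 3.1 to $W=\lan a,c_1,\dots,c_m\ran$ and $z_0,\dots,z_m$.
Choose a point $Q_C$ on every component of $Z$. If $C$ is tame and not ramified,
choose it so that $a=0$ in $A_1(K_{Q_C})$. Let $z_i=m_{iP}\e_P$ at the nodes $P$ of
$Z$. Then
$$
 z_i=\sum\nolimits_Pm_{iP}\Delta_P.
$$
Indeed, the difference is supported at the points $Q_C$, and it vanishes there by
the cycle condition on $C$.

By Lemma~3(a), there is $c_0\in N$ whose value is $a$ at the rigid nodes, $\chi$ at
the split nodes, and a nonzero element of $a+U_P$ at the free nodes. By
Proposition~2(a), it divides all the $\Delta_P$, hence all the $z_i$.

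We will use Lemma~3(b) with $w=c-c'$, in the following form. {\sl One has
$[c]z\sim[c']z$ if the values of $c$ and $c'$ are different at all the free nodes,
and at every node where $z\ne0$ they lie in a common nondegenerate subspace and
are either equal and nonzero or linearly independent.}

Fix $i\ge1$. At the nodes where $z_i\ne0$, the value of $c_i$ is nonzero. Choose
$n\in N$ with the following values: zero at the rigid nodes; at a split node, zero
if $c_i\ne0$ there and $\chi$ otherwise; at a free node, an element of
$U_P\setminus\lan c_i\ran$. Put $c=c_i+n$. Then $[c_i]z_i\sim[c]z_i$, and $c$ has
nonzero values at all the split and free nodes.

Let $P$ be a node of $Z$ with $m_{iP}\ne0$. We claim that there is a single
$t\in\F_l^*$ such that $c$ has the value $ta$ at all the rigid nodes where
$\Delta_P\ne0$. By the choice of the points $Q_C$, and since $H$ is not ramified,
such a node is either the tame node $P$ itself or lies on a ramified curve $C$
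through $P$. On such a curve the ratio is $v_C(c_i)/v_C(a)$, and it is nonzero
because $z_i$ has a nonzero invariant on $C$. If $P$ is wild, there is at most one
such curve. If $P$ is tame and rigid, all these ratios coincide with the one at
$P$, which is nonzero. This proves the claim; if there are no such rigid nodes, put
$t=1$. In particular, $c$ divides $\Delta_P$, and it remains to show that
$[c]\Delta_P\sim[c_0]\Delta_P$.

Put $b_0=t^{-1}c$ and $b_3=c_0$. By Lemma~3(a), there are $b_1,b_2\in N$ with the
following values.
\begin{itemize}
\item At a rigid node, both have the value $a$.
\item At a split node, the value of $b_1$ equals that of $b_0$ if the latter lies
in $\lan\chi\ran$, and equals $\chi$ otherwise. The value of $b_2$ is a class $h$ as
in Lemma~2(b).
\item At a free node $P'$, the values lie in $a+U_{P'}$, with $b_1\notin\lan b_0\ran$
and $b_2\notin\lan b_1\ran\cup\lan b_3\ran$. This is possible since $l^2>2l$.
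\end{itemize}
Each of the pairs $(b_0,b_1)$, $(b_1,b_2)$, $(b_2,b_3)$ satisfies the above
conditions for $z=\Delta_P$. Therefore
$[c]\Delta_P\sim[b_0]\Delta_P\sim[c_0]\Delta_P$. \qed

\subsection{Annihilators of products} \

\begin{thm}{Proposition 6}
For any $x\in A_1(K)$ one has
$$
 A_2(K)=\Ann(a)_2+\sum\nolimits_{b\in x+N}\Ann(b)_2.
$$
\end{thm}

\pr For a ramified curve $C$ put $t_C=v_C(x)/v_C(a)$. There are finitely many
horizontal ramified curves, and they do not depend on the model. The extension
$E/K$ is totally ramified along them, so by weak approximation a norm can have any
prescribed valuations there. Changing $x$ by an element of $N$, we may assume that
$t_C=0$ for all horizontal ramified curves.

Let $y\in A_2(K)$ and $z=ay$. We will write $z=\sum_jz_j$ and find $b_j\in x+N$ and
$y_j\in A_2(K)$ such that $ay_j=z_j$ and $b_jy_j=0$. Then $y-\sum_jy_j\in\Ann(a)$, as
required.

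Apply the construction of 3.1 to $W=\lan a,x\ran$ and $z$. On each tame component
$C$ with $a\ne0$ in $A_1(K_C)$, choose $Q_C$ so that $a\ne0$ in $A_1(K_{Q_C})$. If $C$
is ramified, this holds automatically. In this case we require that $x-t_Ca$ be
nonzero at $Q_C$ whenever it is nonzero in $A_1(K_C)$. The class $\Delta_P$ is then
defined for every tame node $P$ of $Z$ where $z\ne0$. By the cycle conditions, $z$ is
a sum of multiples of these classes and of a class $z'$ supported at the wild nodes
of $Z$, where it equals $z$, and at the points $Q_C$ with $C$ horizontal. These are
our summands $z_j$. The value of $a$ is nonzero at every node of their supports.

For a given summand, take $b=x-ta+n$, where $t\in\F_l$ is specified below and
$n\in N$ is provided by Lemma~3(a). At a free node we choose $n$ so that
$b\notin\lan a\ran$. At a tame node where $a$ is a nonzero multiple of $\chi$, we
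choose it so that $b$ is not a nonzero multiple of $\chi$. At the other nodes $n$
has the value zero. To apply Lemma~3(b) with $c=a$ and $w=b$, it remains to arrange
that $a\notin\lan b\ran$ at the nodes of the support lying on a ramified curve $C$.
This holds if $t=t_C$, since then $v_C(x-ta)=0$.

For the summand $z'$, take $t=0$. For a multiple of $\Delta_P$, take $t=t_C$, where
$C$ is a ramified curve through $P$, or $t=0$ if there is none. The only node left
to check is $Q_{C'}$, in the case when the second curve $C'$ through $P$ is ramified
and $t_{C'}\ne t_C$. Then $x-t_{C'}a$ has a nonzero valuation along $C$, so it is
nonzero in $A_1(K_{C'})$ by Lemma~2(a). By the choice of $Q_{C'}$, the classes $a$
and $x$ are linearly independent at this point, and $a\notin\lan b\ran$ there as
well. \qed

\subsection{Main theorem}
We can now prove the result stated in Introduction.

\begin{thm}{Theorem}
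Let $l$ be odd and $F\ni\zeta$ be an algebraic extension of\/ $\Q(T)$ or\/
$\F_p(T_1,T_2)$. Suppose that $\Ann(a)_2=N(a)A_1(F)$ for all $a\in A_1(F)$. Then the
algebra $A(F)$ is Koszul, and so are the ideals $aA(F)$ and\/ $\Ann(a)$ for all
nonzero $a\in A_1(F)$. The assumption holds whenever $F$ has no extensions of degree
$d$ with $1<d<l/2$; in particular, it holds if $l=3$ or if $F$ has no nontrivial
extensions of degree prime to $l$.
\end{thm}

\pr The algebra $A=A(F)$ is the direct limit of the algebras $A(K)$ over subfields
$K$ as above. We verify the conditions of Proposition~1. Let $0\ne a\in A_1$.
The ideal $\Ann(a)$ is linear: in degree~$2$ this is our assumption, and in
degree~$3$ it is the surjectivity in Proposition~5.

Let $ax\ne0$. For $b\in x+N(a)$ we have $ab=ax$, so $N(a)$ and $N(b)$ are contained
in $\Ann(ax)$. By Proposition~6 and the assumption, $A_2=\Ann(ax)_1A_1$. Hence
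$\Ann(ax)$ is linear.

An element of the kernel of $\Pi(a)_3\to A_3$ comes from the same kernel over some
$K$. So it is a combination of elements of the two kinds listed in Proposition~5.
Those of the first kind are clearly sums of elements of the form required in
Definition~2. For those of the second kind, $(c-c')y=0$ implies $y=\sum_kn_kx_k$ with
$n_k\in N(c-c')$, and one can take $\beta_k=cn_k=c'n_k$. Thus the chain condition
holds, and Proposition~1 applies.

The last assertion is the argument of H.~Bass and J.~Tate~\cite{BT}; for the cubic
case see~\cite{Mer}. Let $E=F(\theta)$ be the extension of degree $l$ with
$\theta^l=a$, and let $e\in E^*$. The $l+1$ elements $\theta^i$ and $e\theta^i$, \
$0\le i\le(l-1)/2$, are linearly dependent over $F$. So $e$ is a ratio of two
polynomials in $\theta$ of degree less than $l/2$, and these split into linear
factors over $F$. For $s\ne s'$ in $F$, the Steinberg relation
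$$
 \Bigl\{\frac{\theta-s}{s'-s},\ \frac{\theta-s'}{s-s'}\Bigr\}=0
$$
shows that $\{\theta-s,\theta-s'\}\in A_1(E)A_1(F)$. Hence $A_+(E)=A_1(E)A(F)$. By
\eqref{h90} and the projection formula, $\Ann(a)$ is generated by the norms of
elements of $E$. \qed

\begin{rem}{Remark}
Let $G$ be the maximal pro-$l$-quotient of $G_F$, for $F$ as in Theorem. Its
cohomology algebra is $A(F)$. By \cite[subsection~3.2]{PV}, the associated graded
coalgebra of $\F_l(G)$ with respect to the augmentation filtration is therefore
Koszul and quadratic dual to $A(F)$. For the consequences of the two Koszul
properties for Tate and Artin--Tate motives with $\F_l$-coefficients,
see~\cite{Pos1}.
\end{rem}

\appendix
\section*{Appendix: Wild Nodes}
\setcounter{section}{1}
\setcounter{subsection}{0}

Here we prove Proposition~4. Let $P=P_0$ be a wild node. Consider an infinite
sequence $P_0,P_1,P_2,\dots$, where $P_{n+1}$ is one of the two nodes obtained by
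blowing up $P_n$. By Abhyankar's theorem~\cite{Ab}, the union of the local rings of
an infinite sequence of successive infinitely near points is a valuation ring.
Denote this valuation by $v$. Its residue field is that of $P$, and its
henselization $L=K_v$ is the union of the fields $K_{P_n}$.

For large $n$, any given element of $K^*$ is a unit at $P_n$ times a monomial in the
local equations of the two curves of $P$. So the value group $\Gamma$ is free of
rank two. Either $\Gamma$ is a dense subgroup of $\mathbb R$, or $v$ is a flag on
one of the curves of the nodes $P_n$. With suitable signs, the classes $\e_{P_n}$
define a nonzero element $\e\in A_3(L)$.

\subsection{Nondegeneracy} \

\begin{thm}{Lemma 4}
For any linear function $\phi$ on a finite-dimensional subspace
$W\subset A_1(L)$, there is $y\in A_2(L)$ such that $xy=\phi(x)\e$ for all $x\in W$.
\end{thm}

\pr Any finite extension $L'$ of $L$ is the henselization of a finite extension $K'$
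of $K$ at a valuation with a finite residue field. So it is the union of the fields
$K'_{P'_n}$, where $P'_n$ are the centers of this valuation on the successive
blow-ups of a model of $K'$. Given finitely many elements of $L'$, their divisors
and the divisor of $l$ together have at most two branches at $P'_n$ for large $n$.
By Proposition~2(b), it follows that $\dim A_3(L')\le1$. In particular,
$A_3(L)=\F_l\e$.

Let $0\ne x\in A_1(L)$ and $L'=L(x^{1/l})$. Since $A_4(L)=0$, the corestriction
$A_3(L')\to A_3(L)$ is surjective by \eqref{h90}, hence bijective. Its composition
with the restriction is the multiplication by $l$. So the restriction vanishes on
$A_3(L)$, and $xA_2(L)=A_3(L)$ by \eqref{h90}. Thus $W$ embeds into the dual space of
$A_2(L)$, which is our assertion. \qed

\subsection{Norms of units} \

\begin{thm}{Lemma 5}
Unless $v$ is a flag on a ramified horizontal curve, there are two units of $L$
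which are norms from $L\otimes_KE$ and are linearly independent in $A_1(L)$.
\end{thm}

\pr Suppose first that $v$ is a flag on a horizontal curve $C$ with $v_C(a)=0$. Let
$\kappa$ be the henselization of the function field of $C$ at the corresponding
$l$-adic place. Then $a\in A_1(\kappa)\subset A_1(L)$. Since $\zeta\in\kappa$, we have
$\dim A_1(\kappa)\ge l+1\ge4$. The classes of units and the classes annihilating $a$
each form a subspace of codimension at most one in $A_1(\kappa)$, and the assertion
follows.

In the remaining cases, call an element of $\Gamma$ {\it small\/} if it lies in a
proper convex subgroup. Then $\omega=l\,v(\zeta-1)$ is not small. For $v(s)>0$, the
valuation of $(1+s)^l-1$ equals $l\,v(s)$ if $l\,v(s)<\omega$, and is at least $\omega$
otherwise. Every element $1+b$ with $v(b)>\omega$ is an $l$-th power in $L$. Call
$\gamma\in\Gamma$ {\it admissible\/} if $0<\gamma<\omega$ and $\gamma\notin l\Gamma$. It
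follows that $1+b$ is not an $l$-th power if $v(b)$ is admissible, and that two such
elements with different values $v(b)$ are linearly independent in $A_1(L)$. So it
suffices to produce norms with two different admissible values.

If $v(a)\notin l\Gamma$, use the norms $1+ax^l$, \ $x\in L^*$. The coset
$v(a)+l\Gamma$ contains infinitely many admissible elements. This is clear if
$\Gamma$ is dense. If $\Gamma=\Z^2$ is lexicographical, it holds because the first
coordinate of $\omega$ is at least $l$.

Otherwise, since the residue field is perfect, we can multiply $a$ by an $l$-th
power from $L$ so that $a=1+b$ with $b\ne0$ and $v(b)>0$. The nonzero elements
$$
 \frac{1-ax^l}{1-a}=1+\frac{a(x^l-1)}b,\qquad x\in L,
$$
are norms. They include all the units $1+b'$ with $v(b')>\omega-v(b)$. If $v(b)$ is
not small, this range contains infinitely many admissible values.

It remains to consider the case when $v(b)$ is small for every such normalization
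of $a$. Then $v$ is a flag on a wild curve. The residue of $a$ along this curve lies
in a henselized function field of characteristic $l$ and is not an $l$-th power
there, nor in the completion. Removing the leading terms of order divisible by $l$
one at a time, we arrive at $v(b)\notin l\Gamma$. Now take $x=1+s$ with $v(s)$ small
and $l\,v(s)>v(b)$. This gives the infinitely many admissible values
$l\,v(s)-v(b)$. \qed

\subsection{Proof of Proposition 4}
For each sequence $(P_n)$ as above, let $U\subset A_1(L)$ be the plane given by
Lemma~5, or put $U=0$ if $v$ is a flag on a ramified horizontal curve. Since $L$ is
henselian, a unit which is a norm is the norm of a unit. Apply Lemma~4 to the sum of
$U$ and the image of $W$. Only finitely many elements, units, and identities are
involved, including the linear relations among the generators of this subspace. So
all of them are present over $K_{P_n}$ for large $n$, and such a node $P_n$ has one of
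the properties (a) and (b).

Blow up $P$, and continue to blow up every new node that has neither property.
We have shown that there is no infinite sequence of such nodes, so by K\"onig's lemma
the process terminates. The resulting chain has at least two nodes. At most one of
the two curves of $P$ is horizontal, so at most one node fails to have the
property~(b), and it is at an end of the chain. The wild curve through this node is
exceptional and contains the next node, which is of type~(b). \qed

\end{document}
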